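\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\below}{\sqsubseteq}
\newcommand{\wa}{{\Uparrow}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\lfp}{\mathsf{lfp}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}
\title{A Kahn Principle for All Determinate Probabilistic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which probabilistic asynchronous processes obey a Kahn Principle. Channels take values in continuous Scott domains, nodes are probabilistic automata which may poll and arbitrate, and the scheduler sees every state. Call a node \emph{determinate} if, in each deterministic context, all fair schedulers give the same output law. We prove that the behaviours of determinate nodes are exactly the \emph{chain kernels}: continuous, compatible families of output laws indexed by finite chains of inputs. Equations between kernels have least solutions, and every fair run of a countable network of determinate nodes realizes the least solution of its equations. The semantics is compositional and fully abstract. It is strictly larger than the class of random continuous functions, since it contains every no-signalling box. The proof rests on an Euler characteristic formula for least fixpoints, which gives a martingale along the runs of a network.
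\end{abstract}

\section{Introduction}

Two facts make Kahn's theory of dataflow \cite{Kah74} useful. The histories on the channels of a network do not depend on how its nodes are scheduled. Moreover, they can be calculated, as a least fixpoint, from the input-output behaviour of the nodes. When nodes make random choices, neither fact can be taken for granted. A scheduler which sees a coin can use it to decide a race, and the trace distributions of a probabilistic automaton do not determine its behaviour in a context \cite{LSV07}. So we ask:
\begin{center}
Which probabilistic processes obey a Kahn Principle?
\end{center}

Abramsky \cite{Abr89} sought the most general setting for the principle. He extended it to abstract trace models, and to nodes which compute one of a set of continuous functions. Among the problems he left open were expressive completeness, full abstraction, correspondence with an operational semantics, and probabilistic computation over continuous domains. We treat the last of these, and settle the other three for it.

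His theorem suggests an answer to our question: a node should choose a continuous function at random, and then compute it. Such nodes do obey the principle, but they are not the only ones. There are classical automata which use the arrival order of their inputs in an essential way, and yet never let it affect the law of their outputs. No random choice of a function reproduces them. For these nodes we cannot fix the coins and then appeal to Kahn's theorem, because no function remains of which to take a fixpoint.

We show that a least fixpoint theory exists nevertheless, and that it covers \emph{every} node whose output law is independent of the scheduler in deterministic contexts. No larger class is possible, since any other node violates the principle in a network by itself.

Section~2 recalls the domain theory we need and discusses earlier models. Section~3 defines the model, states the main result (Theorem~\ref{main}), proves it, and tests its hypotheses. Section~4 lists some remaining problems.

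\section{Background}

For domain theory we refer to \cite{GHK03}. A \emph{domain} here is a bounded-complete $\omega$-continuous cpo $D$. It comes with an enumerated countable basis $B_D$, which contains $\bot$ and is closed under those binary joins which exist. Examples are streams over a countable alphabet, the event domains of \cite{Abr89}, $[0,\infty]$, and the interval domain.

``Open'' means Scott-open. The \emph{basic} open sets are $\wa c=\{y\mid c\ll y\}$ for $c\in B_D$. We have $\wa\bot=D$, and $\wa c\cap\wa c'$ is either $\wa(c\vee c')$ or empty. Let $r_m(x)$ be the join of those among the first $m$ basis elements which are way below $x$. Then $r_m(x)\in B_D$ and $r_m(x)\ll x$, and the $r_m$ are continuous maps increasing to the identity. A countable product of domains is a domain. Its basis consists of the tuples of basis elements which are almost all $\bot$, and $\wa c=\prod_j\wa c_j$.

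The Lawson topology of a domain is compact and metrizable, refines the Scott topology, and makes the order relation closed \cite[Chapter III]{GHK03}. The two topologies have the same Borel sets. A \emph{law} is a Borel probability measure. Laws are partially ordered by putting $\lambda\le\lambda'$ if $\lambda(U)\le\lambda'(U)$ for all open $U$ \cite{JP89}. From probability theory \cite{Kal02} we use regular conditional distributions, the standard constructions of measures on sequence spaces, and the almost sure convergence of bounded submartingales. We also use L\'evy's law: $\Pr(A\mid\F_n)\to 1_A$ almost surely, for $A\in\sigma(\bigcup_n\F_n)$.

In Kahn's semantics, node $j$ is a continuous function $f_j:D_j\to E_j$. The wiring is a continuous map $g:\prod_jE_j\to\prod_jD_j$, usually a tuple of projections. The network denotes the least fixpoint of $(\prod_jf_j)\circ g$. The \emph{Kahn Principle} says that fair executions produce this value; see \cite{LS89,Abr89} for proofs, and \cite{Abr89,Rus90} for nodes governed by oracles.

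For nondeterministic nodes, input-output relations do not support feedback \cite{BA81}. Maps from inputs to output laws fail in the same way. On the chain $0<1<2$, write a function as its list of values. A fair choice between $012$ and $122$ has, at each input, the same output law as a fair choice between $022$ and $112$. But the least fixpoint is $0$ or $2$ in the first case, and $0$ or $1$ in the second.

Several existing theories combine probability and feedback. Monoidal streams \cite{DFR22} are synchronous, and their feedback is delayed by a clock tick; see \cite{CF26} for a recent development. Causal boxes \cite{PMM17} allow quantum messages, but messages carry time stamps, and outputs must be strictly later than their causes. Stochastic abelian networks \cite{BL16} are independent of the schedule for each fixed value of the randomness. Matt et al.\ \cite{MMP18} suggest distributions over deterministic systems as a probabilistic extension of their algebra of Kahn networks, and leave its study open.

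The closest asynchronous theory is that of Winskel's probabilistic strategies \cite{Win13}, extended to parallel causes in \cite{VW16}. These compose, and their definition also uses inclusion-exclusion. They are defined on event structures and retain causal information about how an output arose. Our concern is with an extensional semantics, and with deriving it from independence of the scheduler alone.

The idea of replacing one global distribution by a compatible family of local ones comes from the study of contextuality \cite{AB11}. Causal versions appear in \cite{GP21,ABS23}. In the language of \cite{OKI23}, our kernels between finite posets are simplicial distributions between their nerves. To our knowledge, the following are new:
\begin{itemize}
\item a least fixpoint theorem for such families, and a Kahn Principle which requires neither clocks, atomic events nor underlying functions;
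\item the converse, that every determinate process has such a family as its behaviour;
\item the consequence that deterministic contexts suffice both to test determinacy and to distinguish determinate processes.
\end{itemize}

\section{Results}

\subsection{Models}

A \emph{chain} in $D$ will mean a non-empty finite list $\bar x=(x_1\below\dots\below x_k)$.

\begin{definition}
A \emph{chain kernel}, or just \emph{kernel}, $K:D\kto E$ assigns to each chain $\bar x$ of length $k$ in $D$ a law $K_{\bar x}$ on $E^k$, such that:
\begin{itemize}
\item[(K1)] $K_{\bar x}$ is concentrated on chains;
\item[(K2)] deleting an entry of $\bar x$ gives the marginal in which that coordinate is deleted;
\item[(K3)] $K_x(U)=\sup_sK_{x^s}(U)$ whenever $U$ is open and the sequence $x^s$ increases to $x$.
\end{itemize}
A kernel \emph{above $b$} is defined in the same way, using only chains with $b\below x_1$.
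\end{definition}

We think of the $x_i$ as queries and of the coordinates $y_i$ as answers. No joint law is given for the answers to incomparable queries.

A \emph{test} is a list $\tau=(x_1,U_1;\dots;x_k,U_k)$, where the \emph{entries} $x_i$ form a chain and the $U_i\subseteq E$ are open. Its value is $K(\tau)=K_{\bar x}(\prod_iU_i)$. These values determine $K$. A test is \emph{basic} if its entries are basis elements and its open sets are basic.

\begin{lemma}\label{elem}
\begin{enumerate}
\item If $x_i=x_{i+1}$, then $y_i=y_{i+1}$ almost surely under $K_{\bar x}$.
\item If $\tau,\tau'$ have the same open sets and $x_i\below x_i'$ for all $i$, then
\[0\le K(\tau')-K(\tau)\le\sum_i\bigl(K_{x'_i}(U_i)-K_{x_i}(U_i)\bigr).\]
\end{enumerate}
Hence test values preserve suprema of increasing sequences of chains, and $K$ is determined by the tests with entries in $B_D$.
\end{lemma}
\begin{proof}
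In (1), $y_i\below y_{i+1}$ have the same law, so almost surely they lie in the same basic open sets. For (2), replace $x_i$ by $x_i'$ for $i=k,\dots,1$ in turn. Compute each change on the chain $x_1,\dots,x_i,x'_i,\dots,x'_k$. It is the probability of a subevent of $\{y_i\notin U_i,\ y'_i\in U_i\}$. For the last assertion use (K3) and the chains $(r_m(x_i))_i$.
\end{proof}

\subsubsection*{Examples}

(1) A continuous function $f$ gives the kernel concentrated at $(f(x_i))_i$. A \emph{random function} is a family of continuous maps $f_\theta$, with $\theta$ drawn from a probability space and each $f_\theta(x)$ measurable in $\theta$. It gives a kernel by taking the law of $(f_\theta(x_i))_i$.

\smallskip\noindent
(2) Consider finitely many sites, each with an input stream and an output stream over finite alphabets. A \emph{no-signalling box} assigns to each tuple of finite input words a law on tuples of output words of the same lengths, compatibly with truncation at each site. These laws extend to infinite inputs. To obtain a kernel, sample the answer to $x_k$ and truncate it to answer the other $x_i$. Sites which make successive measurements on a shared quantum state are an instance. Another is the repeated \emph{PR box} \cite{PR94}. It has binary inputs $s,t$ and outputs $a,b$, and independently for each $i$ the pair $(a_i,b_i)$ is uniform subject to $a_i\oplus b_i=s_it_i$. If only one of $s_i,t_i$ is present, its answer is a fair bit.

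\smallskip\noindent
(3) Countably many kernels $K_j:D_j\kto E_j$ have a \emph{tensor product} $\bigotimes_jK_j:\prod_jD_j\kto\prod_jE_j$, given by product measures. Condition (K3) is immediate for basic open sets. It follows for their finite unions by inclusion-exclusion, and for all open sets by exchanging suprema.

\medskip
We turn to the operational model.

\begin{definition}
A \emph{process} from $D$ to $E$ has a measurable space $Q$ of states, measurable maps $\inp:Q\to B_D$ and $\out:Q\to E$, and an initial state $q_0$ with input $\bot$. For each $b\in B_D$ it has a transition probability $T_b(q,\cdot)$, defined when $\inp(q)\below b$. This is concentrated on states $q'$ with $\inp(q')=b$ and $\out(q)\below\out(q')$.
\end{definition}

At each move the process is shown a finite approximation to its input, and may extend its output. It can count moves, detect the absence of input, and record arrival order. Write $w(q,U)$ for the probability that the output eventually enters the open set $U$, if the process starts at $q$ and receives $\inp(q)$ for ever.

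Let $(P_j)_{j\in J}$ be a countable family of processes, and put $D=\prod_jD_j$, $E=\prod_jE_j$. An \emph{experiment} on the family is a filtered probability space $(\Omega,(\F_n),\Pr)$ with adapted states $q^j_n$, starting at the initial states. At time $n$ an $\F_n$-measurable choice is made, either to do nothing or to move one node $j$ with an admissible input $b$. In the latter case $q^j_{n+1}$ has conditional law $T_b(q^j_n,\cdot)$ given $\F_n$. All other states are unchanged. The choice may thus use all past states, as well as private randomness.

Write $X_n\in B_D$ and $Y_n\in E$ for the tuples of inputs and outputs, and $X,Y$ for their suprema. Note that $X_{n+1}$ is determined at time $n$ and has countably many possible values. The \emph{outcome} of the experiment is the law of $Y$. An experiment on a family restricts to one on each member.

\begin{definition}
A \emph{network} is such a family together with a continuous \emph{wiring} $g:E\to D$. A \emph{run} is an experiment with $X_{n+1}\below g(Y_n)$ for all $n$. It is \emph{fair} if almost surely:
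\begin{itemize}
\item[(F1)] every node moves infinitely often;
\item[(F2)] $X=g(Y)$;
\item[(F3)] for all $j$ and $c\in B_{E_j}$, if $\liminf_nw(q^j_n,\wa c)>0$ then $c\ll Y^j$.
\end{itemize}
A process $P$ is \emph{determinate} if, for each continuous $g$, all fair runs of the one-node network $(P,g)$ have the same outcome.
\end{definition}

In a one-node network, $g$ plays the part of an arbitrary deterministic context. Condition (F2) says that everything written is delivered. Condition (F3) excludes starvation: a steady supply of new input may not postpone for ever an output which the node would otherwise produce.

By L\'evy's law, (F3) holds whenever $w(q^j_n,U)\le\Pr(Y^j\in U\mid\F_n)$ for all $j,n,U$. In particular it follows from (F1) for programs which compute a continuous function for each sequence of coin tosses. For general processes it cannot be omitted (Proposition~\ref{starve}).

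Every finite part of a run can be continued fairly by the following \emph{standard scheduler} $\Sigma_g$. In round $m$ it visits each of the first $m$ nodes. It moves node $j$ with the join of its present input and $r_m(g_j(y))$, where $y$ is the present output tuple. It then repeats this input until, for each $c$ among the first $m$ elements of $B_{E_j}$, either $c\ll\out(q^j)$ or $w(q^j,\wa c)<1/m$. L\'evy's law shows that each visit ends almost surely, and (F1)--(F3) follow.

Each kernel $K$ has a \emph{canonical process} $P_K$. Its state is the list $(\bar x,\bar y)$ of queries and answers so far. Its input and output are the last query and answer, or $\bot$ for the empty list. On input $x$, it samples the last coordinate of $K_{\bar xx}$ conditionally on $\bar y$. We choose versions of the conditional laws for which answers always increase and a repeated query always has the same answer. After the first move $w(q,U)$ is then the indicator of $\out(q)\in U$. So (F1) implies (F3) for canonical processes.

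\begin{definition}
A \emph{probe} of $K$ is an experiment on $P_K$ satisfying (F1). Given a continuous $g:E\to D$, the outcome of a probe is a \emph{solution} of the equations $y=K(x)$, $x=g(y)$ if $X=g(Y)$ almost surely. It is a \emph{presolution} if $g(Y)\below X$ almost surely.
\end{definition}

A probe need not be a run: it may guess inputs which no output has justified. If $K$ is a function $f$, the solutions are the laws concentrated on fixpoints of $f\circ g$.

Next we say when a process computes a kernel. The idea is that each state has a residual kernel, and that a move preserves the residual on average.

\begin{definition}
$P$ \emph{computes} $K$ if for each test $\tau$ there is a measurable function $m_\tau$ from $\{q\mid\inp(q)\below x_1\}$ to $[0,1]$, with $m_\tau(q_0)=K(\tau)$, such that in every experiment on $P$:
\begin{itemize}
\item[(C1)] if $A\in\F_n$ has positive probability and $X_n=b$ on $A$, then the numbers $\Ex[m_\tau(q_n)\mid A]$ are the test values of a kernel above $b$;
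\item[(C2)] $\Ex[m_\tau(q_{n+1})\mid\F_n]=m_\tau(q_n)$ almost surely on $\{X_{n+1}\below x_1\}$;
\item[(C3)] $m_{(X_n,U)}(q_n)=w(q_n,U)$ almost surely, for each open $U$.
\end{itemize}
\end{definition}

\begin{proposition}\label{canon}
$P_K$ computes $K$.
\end{proposition}
\begin{proof}
For a test $\tau$ with entries $\bar z$, let $m_\tau(\bar x,\bar y)$ be the conditional probability of $\prod_iU_i$ given $\bar y$, under $K_{\bar x\bar z}$. In any experiment, the probability of ever reaching a state $(\bar x,\bar y)$ with $\bar y\in H$ is at most $K_{\bar x}(H)$. This follows by induction on the length of $\bar x$, since at most one move is made from a state of each length. There are countably many $\bar x$, so identities valid $K_{\bar x}$-almost everywhere hold almost surely in the experiment. Now (C2) follows from (K2) and the tower property, and (C3) from Lemma~\ref{elem}(1).

For (C1), restrict to the part of $A$ on which the queries are $\bar x$. There the distribution of the answers has a density $\varphi_{\bar x}\le1$ with respect to $K_{\bar x}$. Weight $K_{\bar x\bar z}$ by $\varphi_{\bar x}$, take the marginal on the answers to $\bar z$, sum over $\bar x$, and divide by $\Pr(A)$. This gives laws with the required test values, and they satisfy (K1) and (K2). If $z^s$ increases to $z$, the values of each summand at $(z,U)$ and $(z^s,U)$ differ by at most $K_z(U)-K_{z^s}(U)$. So (K3) follows by monotone convergence.
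\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item \emph{(Least solutions.)} For every kernel $K:D\kto E$ and continuous $g:E\to D$, there is a solution $\lfp(K,g)$ which lies below every presolution.
\item \emph{(Expressive completeness.)} A process $P$ is determinate if and only if it computes a kernel. This kernel, written $\sem P$, is unique, and every kernel arises in this way.
\item \emph{(Kahn Principle.)} Every fair run of a network $((P_j)_j,g)$ of determinate processes has outcome $\lfp(\bigotimes_j\sem{P_j},g)$.
\item \emph{(Full abstraction.)} For determinate $P,P'$ from $D$ to $E$, the following are equivalent: $\sem P=\sem{P'}$; replacing $P$ by $P'$ preserves the outcome of every network of determinate processes; $(P,g)$ and $(P',g)$ have the same outcome for every continuous $g$.
\end{enumerate}
\end{theorem}

As in \cite{Abr89}, we divide the Kahn Principle into a safety half and a liveness half. Both depend on a finite calculation.

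\subsection{Finite fixpoints}

Adjoin a symbol $\top$ above $D$, and put $x\vee b=\top$ if $x,b$ have no upper bound in $D$. A \emph{rule} is a pair $c\Rightarrow b$, with $c\in B_E$ and conclusion $b\in B_D\cup\{\top\}$. An answer $y$ \emph{triggers} it if $c\ll y$.

Fix a finite family $\Gamma$ of rules, $x\in B_D$, and a kernel $K$ defined at least above $x$. For $S\subseteq\Gamma$, let $x_S$ be the join of $x$ and the conclusions of the rules in $S$. Let $C_S$ be the set of answers which trigger no rule outside $S$.

Consider the following game, starting at position $S=\varnothing$. If $x_S=\top$, the game is won. Otherwise we submit the query $x_S$, and receive an answer sampled from $K$ conditionally on the previous answers. If the answer lies in $C_S$, the game is lost. If not, we add to $S$ one triggered rule outside $S$, and repeat. A \emph{strategy} chooses that rule as a function of the sets of rules triggered so far.

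\begin{lemma}\label{euler}
For every strategy, the probability of losing is
\begin{equation}\label{formula}
\sum_{\substack{k\ge1,\ S_1\subsetneq\dots\subsetneq S_k\subseteq\Gamma\\ x_{S_k}\ne\top}}
(-1)^{k-1}\,K_{x_{S_1},\dots,x_{S_k}}(C_{S_1}\times\dots\times C_{S_k}).
\end{equation}
\end{lemma}
\begin{proof}
A history $h$ lists the positions queried and the set of rules triggered at each. It specifies an event concerning the answers to a chain. Suppose its last position is $S$. Define $\Phi(h)$ by the sum (\ref{formula}), with two changes: require $S\subseteq S_1$; and in each term prefix the queries of $h$ to the chain and take the joint probability of $h$ and $\prod_iC_{S_i}$. By (K2), the sum of $\Phi(h)$ over histories of length one is (\ref{formula}).

Suppose that after $h$ the strategy adds the rule $\rho$. By (K1), all later answers trigger $\rho$, so the terms with $\rho\notin S_1$ vanish. If $x_{S\cup\{\rho\}}=\top$, no terms remain and $\Phi(h)=0$. Otherwise (K2) lets us insert the query $x_{S\cup\{\rho\}}$ in every remaining term. Thus $\Phi(h)$ is the sum of $\Phi(h')$ over the immediate extensions $h'$ of $h$.

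Suppose instead that the game is lost at $h$. By Lemma~\ref{elem}(1), repeating the query $x_S$ gives an answer in $C_S$. So prefixing $S$ to a list with $S\subsetneq S_1$ preserves the probability and reverses the sign. All terms cancel except that of the list $(S)$, and $\Phi(h)=\Pr(h)$. Summing over the leaves of the finite tree of histories proves the lemma.
\end{proof}

When $K$ is a function, (\ref{formula}) is the Euler characteristic of a poset of prefixed points, which is empty or has a least element. The cancellation is the familiar one for a cone; see \cite{BB79} for Euler characteristics of fixpoint sets. What matters here is that the expression is \emph{linear} in $K$ and mentions only chains.

Write $v_\Gamma(K,x)$ for the probability of winning, and put $v_\Gamma(K,\top)=1$. Expand the $C_S$ by inclusion-exclusion. This writes $v_\Gamma(K,x)$ as an affine combination of values of basic tests with entries among the $x_S$. The coefficients and open sets depend only on $\Gamma$ and on which $x_S$ equal $\top$. We use this expression to define $v_\Gamma(M,x)$ for any real function $M$ on basic tests.

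\begin{lemma}\label{ineq}
For kernels $K$:
\begin{enumerate}
\item $v_\Gamma(K,x)$ is increasing in $\Gamma$ and in $x$;
\item if $(c\Rightarrow b)\in\Gamma$, then $v_\Gamma(K,x\vee b)\le v_\Gamma(K,x)+1-K_x(\wa c)$;
\item $v_\Gamma(K,x)\le\sum K_x(\wa c)$, summed over the rules $c\Rightarrow b$ of $\Gamma$ with $b\not\below x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{euler} we may choose strategies freely.

(1) For $\Gamma\subseteq\Gamma'$, give priority to the rules of $\Gamma$. For $x\below x'$, let $\Gamma'$ be $\Gamma$ with a new rule $\bot\Rightarrow x'$. Using this rule first, and discarding the first answer by (K2), gives $v_\Gamma(K,x')=v_{\Gamma'}(K,x)\ge v_\Gamma(K,x)$.

(2) Call the rule $\rho$. From $x\vee b$, use $\rho$ only when nothing else is available. It then merely repeats a query, so $v_\Gamma(K,x\vee b)=v_{\Gamma\setminus\rho}(K,x\vee b)$. From $x$, use $\rho$ first if possible. This wins whenever the first answer triggers $\rho$ and a subsequent game for $\Gamma\setminus\rho$ from $x\vee b$ is won. By (K2), these two events have probabilities $K_x(\wa c)$ and $v_{\Gamma\setminus\rho}(K,x\vee b)$.

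(3) If the first answer triggers only rules with $b\below x$, then all queries equal $x$, all answers coincide, and the game is lost.
\end{proof}

\subsection{Safety}

In this subsection and the next, $P_j$ computes $K_j$ by means of functions $m^j_\tau$, and $K=\bigotimes_jK_j$. Fix an experiment on the family. A basic test $\tau$ has a component $\tau_j$ at each node. When its entries lie above $X_n$, put
\[M_n(\tau)=\prod_jm^j_{\tau_j}(q^j_n).\]
For all but finitely many $j$, every open set of $\tau_j$ is $E_j$. Those factors are almost surely $1$ by (C1), and we omit them. Note that $M_0$ agrees with $K$.

\begin{lemma}\label{transfer}
Almost surely, for all $n$, finite $\Gamma$ and basis elements $x\sqsupseteq X_n$:
\begin{enumerate}
\item $\Ex[M_{n+1}(\tau)\mid\F_n]=M_n(\tau)$ for basic tests with entries above $X_{n+1}$;
\item above $X_n$, the function $M_n$ satisfies Lemma~\ref{ineq}, $0\le v_\Gamma(M_n,x)\le1$, and $M_n(x,\wa c)$ is increasing in $x$;
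\item $v_\Gamma(M_n,X_n\vee r_m(x))\to v_\Gamma(M_n,x)$ as $m\to\infty$;
\item $M_n(X_n,\wa c)=\prod_jw(q^j_n,\wa c_j)$, which is $1$ if $c\ll Y_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are countably many assertions, so we may treat each separately, on an event $\{X_n=b\}$. Part (1) follows from (C2), since at most one node moves. Part (4) follows from (C3).

For (2), fix a node $j$ and finitely many tests above $b_j$. The vectors of values of kernels on these tests form a convex set. Its closure is a countable intersection of closed half-spaces. The vector of the $m^j_\tau(q^j_n)$ lies in each half-space almost surely, for otherwise conditioning on failure would contradict (C1). Thus, on any fixed finite set of basic tests, $M_n$ is almost surely a limit of tensor products of kernels above the $b_j$. Each inequality in (2) is a closed condition on finitely many test values, and holds for all kernels above $b$.

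For (3), put $x^m=b\vee r_m(x)$. If $x_S\ne\top$, then $x^m_S$ increases to $x_S$. If $x_S=\top$, then $x^m_S=\top$ eventually, since otherwise the supremum of the $x^m_S$ would be an upper bound in $D$. So for large $m$ the two expressions in (3) have the same coefficients. It remains to show that $m^j_{\tau^m}(q^j_n)\to m^j_\tau(q^j_n)$ when the entries of $\tau^m$ increase to those of $\tau$. By the preceding paragraph, this sequence is almost surely increasing and bounded by $m^j_\tau(q^j_n)$. By (C1) and Lemma~\ref{elem}, the expected difference tends to $0$.
\end{proof}

Now fix a wiring $g$ and an open set $U\subseteq E$. The \emph{sound} rules are those $c\Rightarrow b$ with $b\in B_D$ and $b\ll g(c)$, together with those $c\Rightarrow\top$ with $c\in U$. Exhaust them by finite sets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$, and define
\begin{equation}\label{W}
W(U)=\sup_lv_{\Gamma_l}(K,\bot).
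\end{equation}
This number depends on the nodes only through $K$.

\begin{theorem}\label{safety}
In every run, fair or not, $\Pr(Y\in U)\le W(U)$.
\end{theorem}
\begin{proof}
Put $W_n(x)=\sup_lv_{\Gamma_l}(M_n,x)$. Lemma~\ref{transfer}(1,2) and monotone convergence give
\[\Ex[W_{n+1}(X_{n+1})\mid\F_n]=W_n(X_{n+1}).\]
If $Y_n$ triggers a sound rule $c\Rightarrow b$, then Lemmas~\ref{ineq}(2) and~\ref{transfer}(2,4) give
\begin{equation}\label{free}
W_n(X_n\vee b)\le W_n(X_n).
\end{equation}
Take $b=r_m(X_{n+1})$. Then $b\ll g(Y_n)$. As $g^{-1}(\wa b)$ is open, it contains a basis element $c\ll Y_n$, so (\ref{free}) applies. Letting $m\to\infty$ for each fixed $\Gamma_l$, Lemma~\ref{transfer}(3) yields $W_n(X_{n+1})\le W_n(X_n)$. The reverse inequality holds by monotonicity. Hence $W_n(X_n)$ is a martingale, with mean $W(U)$.

If $Y_n\in U$, then $Y_n$ triggers a sound rule $c\Rightarrow\top$, and (\ref{free}) gives $W_n(X_n)=1$. So $\Pr(Y_n\in U)\le W(U)$. Since $U$ is open, the events $\{Y_n\in U\}$ increase to $\{Y\in U\}$.
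\end{proof}

\subsection{Liveness}

\begin{theorem}\label{liveness}
In every experiment which almost surely satisfies (F3) and $g(Y)\below X$, we have $\Pr(Y\in U)\ge W(U)$.
\end{theorem}
\begin{proof}
Fix $\Gamma=\Gamma_l$ and put $V_n=v_\Gamma(M_n,X_n)$. By Lemma~\ref{transfer}(1,2),
\[\Ex[V_{n+1}\mid\F_n]=v_\Gamma(M_n,X_{n+1})\ge V_n.\]
In the same way each $M_n(X_n,\wa c)$ is a bounded submartingale, and so converges. By (F3) and Lemma~\ref{transfer}(4), its limit is $0$ unless $c\ll Y$.

Suppose $Y\notin U$, and consider a rule $c\Rightarrow b$ of $\Gamma$. If $c\ll Y$, then $c\notin U$, so $b\ll g(c)\below g(Y)\below X$. Hence $b\below X_n$ eventually. If not $c\ll Y$, then $M_n(X_n,\wa c)\to0$. In both cases the contribution of the rule to the bound of Lemma~\ref{ineq}(3) tends to $0$. Thus $V_n\to0$ almost surely on $\{Y\notin U\}$. Since $0\le V_n\le1$,
\[v_\Gamma(K,\bot)=V_0\le\lim_n\Ex V_n\le\Pr(Y\in U).\qedhere\]
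\end{proof}

\begin{corollary}\label{kahn}
There is a solution $\lfp(K,g)$ below every presolution, and $\lfp(K,g)(U)=W(U)$ for all open $U$. It is the outcome of every fair run of the network.
\end{corollary}
\begin{proof}
By the two theorems, every fair run gives $U$ probability $W(U)$. By Proposition~\ref{canon}, the theorems also apply to the single node $P_K$. Its run under $\Sigma_g$ is a fair run and a probe, so it provides a solution with these values. Every probe satisfies (F3), so Theorem~\ref{liveness} places this solution below every presolution.
\end{proof}

This proves Theorem~\ref{main}(1), and shows that a process which computes a kernel is determinate. For a random function, linearity of (\ref{formula}) and monotone convergence in (\ref{W}) identify $\lfp(K,g)$ with the law of the least fixpoint of $f_\theta\circ g$.

\subsection{Expressive completeness}

We must now extract a kernel from determinacy alone. The difficulty is that a process may never finish answering one query, so its answers to a chain cannot simply be read off in turn.

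A test $\tau$ defines a continuous wiring $g_\tau$. Put $g_\tau(y)=x_i$ for the least $i$ with $y\notin U_i$, and $g_\tau(y)=x_k$ if there is no such $i$. By \emph{success} we mean the event $Y\in\bigcap_iU_i$.

\begin{theorem}\label{converse}
Every determinate process computes a kernel.
\end{theorem}
\begin{proof}
Let $m_\tau(q)$ be the probability of success when $\Sigma_{g_\tau}$ is started at $q$. This is measurable in $q$. For the constant wiring $\inp(q)$, the standard scheduler repeats that input for ever, so (C3) holds.

Fix an experiment, and an event $A\in\F_n$ of positive probability on which $X_n=b$. We first observe:
\begin{quote}
$(*)$ If $g$ takes its values above $b$, then all ways of continuing on $A$ from time $n$ as a fair run for $g$ give the same conditional law of $Y$.
\end{quote}
Indeed, follow the experiment until time $n$, stopping earlier if it proposes an input which is not below $b$. No early stop occurs on $A$. Then use the given continuation on $A$, and $\Sigma_g$ elsewhere. This is a fair run of $(P,g)$. Its outcome is fixed by determinacy, and the contribution from outside $A$ does not depend on the continuation. This proves $(*)$.

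If $X_{n+1}\below x_1$ on $A$, we may start $\Sigma_{g_\tau}$ either at once or after one more step of the experiment. By $(*)$, $m_\tau(q_n)$ and $m_\tau(q_{n+1})$ have the same mean on every such $A$. This is (C2).

For (C1), condition all probabilities on $A$, and put $L(\tau)=\Ex[m_\tau(q_n)\mid A]$. Fix a chain $\bar x$ above $b$ and positive integers $\bar t=(t_1,\dots,t_k)$. Continue from time $n$ in $k$ phases, where phase $i$ runs the standard scheduler for the constant wiring $x_i$ for $t_i$ moves. Let $Z_i$ be the output at the end of phase $i$, and $\mu_{\bar t}$ the law of $(Z_1,\dots,Z_k)$. Let $Z_i^\infty$ be the limiting output if phase $i$ is instead prolonged for ever. We claim that for every test $\tau$ with entries $\bar x$,
\begin{equation}\label{approx}
0\le L(\tau)-\mu_{\bar t}\Bigl(\prod_iU_i\Bigr)\le\sum_i\Pr(Z_i\notin U_i,\ Z_i^\infty\in U_i).
\end{equation}

To see this, modify the phases. Prolong each phase $i<k$ until the output is in $U_i$, possibly for ever, and never end phase $k$. This is a fair continuation for $g_\tau$, because if phase $i$ is the endless one then $X=x_i=g_\tau(Y)$. By $(*)$ it succeeds with probability $L(\tau)$. It can be coupled to agree with the unmodified phases up to the first $i$ with $Z_i\notin U_i$. If there is no such $i$, it succeeds. If there is one, success requires $Z_i^\infty\in U_i$. This proves (\ref{approx}).

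For fixed $t_1,\dots,t_{i-1}$, the $i$th error term tends to $0$ as $t_i\to\infty$, and it does not depend on the later times. Choosing the times in order, we can make the error arbitrarily small for any finite set of tests. So there is a net of laws $\mu_{\bar t}$ whose values converge to $L(\tau)$ on every open box $O=\prod_iU_i$. By compactness, a subnet converges weakly, for the Lawson topology, to a law $\mu$.

The portmanteau theorem shows that $\mu$ is concentrated on the closed set of chains, and that $\mu(O)\le L(\tau)$. For the reverse inequality, take finite sets $F_i\subseteq U_i\cap B_E$ and put
\[O'=\prod_i\bigcup_{c\in F_i}\wa c,\qquad O''=\prod_i\bigcup_{c\in F_i}{\uparrow}c.\]
Then $O'\subseteq O''\subseteq O$, and $O''$ is Lawson-closed. Let $\tau'$ be the test with box $O'$. For every $\bar t$,
\[\mu_{\bar t}(O')\le L(\tau')\le\mu(O'')\le\mu(O).\]
The sets $O'$ form a countable directed family with union $O$. Hence $\mu_{\bar t}(O)\le\mu(O)$, and in the limit $L(\tau)\le\mu(O)$. We have found a law satisfying (K1) with the required test values.

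For (K2), it suffices to show that deleting a pair $(x_i,E)$ from a test of length at least two preserves $L$. If $i<k$, the deletion changes neither $g_\tau$ nor the success event. If $i=k$, the modified phases succeed, for either test, exactly when phase $k-1$ is reached and produces an output in $U_{k-1}$.

For (K3), let $x^s$ increase to $x$ above $b$. In its first $t$ moves, the standard scheduler for the constant wiring $x$ uses inputs below $b\vee r_t(x)$. This element is below $x^s$ for large $s$, so these moves also begin a fair continuation for the constant wiring $x^s$. By $(*)$, the probability of entering $U$ within $t$ moves is at most $\sup_sL(x^s,U)$. Letting $t\to\infty$ gives $L(x,U)\le\sup_sL(x^s,U)$. The reverse inequality follows from (K1) and (K2).

This proves (C1). The case $n=0$ shows that the $m_\tau(q_0)$ are the test values of a kernel.
\end{proof}

\subsection{Full abstraction and compositionality}

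\begin{lemma}\label{separate}
If $\tau$ has entries in $B_D$, then $K(\tau)=\lfp(K,g_\tau)(\bigcap_iU_i)$. Hence $K$ is determined by the laws $\lfp(K,g)$.
\end{lemma}
\begin{proof}
Submit $x_1$ to $P_K$. If the answer to $x_i$ lies in $U_i$ and $i<k$, submit $x_{i+1}$. Otherwise repeat $x_i$ for ever. This is a fair run for $g_\tau$, and it succeeds with probability $K(\tau)$. Apply Corollary~\ref{kahn} and Lemma~\ref{elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is in Corollary~\ref{kahn}. That corollary and Theorem~\ref{converse} give the equivalence in (2). Uniqueness follows from Lemma~\ref{separate}, and every kernel arises by Proposition~\ref{canon}. Part (3) now follows from Corollary~\ref{kahn}. In (4), the first condition implies the second by (3), the third is a special case of the second, and the third implies the first by Lemma~\ref{separate}.
\end{proof}

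An \emph{open} network has an external input domain $I$, a continuous wiring $g:I\times E\to D$, and a continuous map $h:E\to O$ selecting its visible output. We show that it can be replaced by a single node.

\begin{theorem}\label{subst}
Given $K:D\kto E$ and such $g,h$, there is a unique kernel $K^{g,h}:I\kto O$ with the following property. For every $K':D'\kto E'$ and continuous $(e,e'):O\times E'\to I\times D'$, the law $\lfp(K^{g,h}\otimes K',(e,e'))$ is the image under $h\times\mathrm{id}$ of $\lfp(K\otimes K',G)$, where
\[G(y,y')=\bigl(g(e(h(y),y'),y),\ e'(h(y),y')\bigr).\]
\end{theorem}
\begin{proof}
Define a process $R$ which keeps a move counter, its last input, and a copy of $P_K$. At its $n$th move, on input $a$, it submits $r_n(g(a,y))$ to the copy, where $y$ is the copy's present output. These queries increase. The output of $R$ is $h$ applied to that of the copy.

Take a fair run of $R$ and $P_{K'}$ with wiring $(e,e')$. Looking inside $R$ gives a run of $P_K$ and $P_{K'}$ with wiring $G$. It satisfies (F1), and hence (F3). It satisfies (F2) because all the maps are continuous and the $r_n$ increase to the identity. So its outcome is $\lfp(K\otimes K',G)$. The same argument without $P_{K'}$ shows that $R$ is determinate. Put $K^{g,h}=\sem R$ and apply Theorem~\ref{main}(3). Uniqueness follows from Lemma~\ref{separate}.
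\end{proof}

In particular, define the composite of $K:I\kto E$ and $L:E\kto O$ to be $(K\otimes L)^{g,h}$, with $g(a,(y,z))=(a,y)$ and $h(y,z)=z$. Define the feedback of $K:I\times C\kto O\times C$ to be $K^{g,h}$, with $g(a,(y,z))=(a,z)$ and $h(y,z)=y$.

\begin{corollary}
With these operations and $\otimes$, domains and kernels form a traced symmetric monoidal category in the sense of \cite{JSV96}. On continuous functions the operations are Kahn's.
\end{corollary}
\begin{proof}
First, a node which computes a function $f$ can be absorbed into the wiring. Consider nodes $P_K,P_f$ with outputs $Y_n,Z_n$ and wiring $(g,g')$. Let $\phi(y)$ be the least fixpoint of $z\mapsto f(g'(y,z))$; this is continuous in $y$. In a fair run $Z_n\below\phi(Y_n)$ by induction, and $Z=f(g'(Y,Z))$, so $Z=\phi(Y)$. Ignoring $P_f$ therefore leaves a fair run of $P_K$ with wiring $y\mapsto g(y,\phi(y))$.

Now close both sides of any axiom with an arbitrary continuous wiring. Flatten them by Theorem~\ref{subst}, and absorb the identities and other structural maps. Each kernel named in the axiom occurs once on each side, and the two sides connect these kernels in the same way. So we obtain the same network and the same visible output, and Lemma~\ref{separate} gives the equation. The last assertion follows by absorbing all the nodes.
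\end{proof}

\subsection{Sharpness}

We first show that random functions are insufficient as soon as there are two input streams.

\begin{proposition}
Every kernel whose input is a single stream is given by a random function. The PR box is not.
\end{proposition}
\begin{proof}
The first assertion is the usual passage from behavioural to mixed strategies. Sample an answer for every finite word, by induction on length, conditionally on the answers at its proper prefixes. Extend to infinite words by suprema. The resulting random function agrees with $K$ on chains of finite words, and hence on all chains.

The second is Bell's argument, in the form of \cite{PR94}. Suppose a random function gives the PR box. For bits $s,t$, let $\alpha(s)$ be its answer when only $s$ is present, and $\beta(t)$ its answer when only $t$ is present. By monotonicity, almost surely $\alpha(s)\oplus\beta(t)=st$ for all four pairs. Adding these equations modulo $2$ gives $0=1$.
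\end{proof}

A Kahn network with random oracles, even correlated ones, computes a continuous function for each value of the oracles. So no such network is equivalent to the PR box. Yet the box has a simple classical implementation, which is determinate: answer the first of $s_i,t_i$ to arrive with a coin toss, and the second so that $a_i\oplus b_i=s_it_i$. Thus arbitration adds expressive power even among determinate processes.

\begin{proposition}\label{starve}
If (F3) is omitted from the definition of fairness, a network of two determinate processes can have fair runs with different outcomes.
\end{proposition}
\begin{proof}
Let $R$ have input streams $a,b$, output streams $s,t$, and an output flag. We pair $s$ with $a$, and $t$ with $b$. Round $i$ takes three moves. First $R$ tosses $s_i$, $t_i$, and a third coin which selects one of the two to be written. Next it checks that the $i$th symbol of the paired input has arrived, and writes the other bit. Finally it checks that $a_i,b_i$ have both arrived and that $a_i\oplus b_i=s_it_i$. A failed check raises the flag, and the rounds continue regardless.

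Fix a continuous wiring for $R$ alone, and suppose the flag is down before round $i$. Let $\alpha(s_i)$ be the value of $a_i$, if any, which the wiring provides when $s_i$ but not $t_i$ has been written. Define $\beta(t_i)$ symmetrically. If all eight results of the coins could pass the round, then $\alpha,\beta$ would be total, and monotonicity would give the four contradictory equations above. So the round fails with conditional probability at least $1/8$. Under (F1) alone, therefore, $s,t$ are independent uniform streams and the flag is almost surely raised. Thus $R$ is determinate even without (F3), as is every canonical process.

Connect $R$ to the canonical PR box. If the nodes alternate and every symbol is delivered at once, the flag is never raised. If the first answer is delayed, it is raised. Both runs satisfy (F1) and (F2).
\end{proof}

\begin{proposition}
Least solutions need not exist over a finite pointed poset which is not bounded-complete.
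\end{proposition}
\begin{proof}
Take $D=E=\{0<a,b<c,d<1\}$, with $a,b$ incomparable and $c,d$ incomparable, and let $g$ be the identity. Write $y_x$ for the answer to $x$. Put $y_0=b$ and $y_1=1$, and let each of the following pairs be uniform on the set shown:
\[\begin{array}{ll}
(y_a,y_c)\in\{(c,c),(d,1)\},&(y_a,y_d)\in\{(d,d),(c,1)\},\\
(y_b,y_c)\in\{(b,c),(1,1)\},&(y_b,y_d)\in\{(b,d),(1,1)\}.
\end{array}\]
The marginals agree, so this defines a kernel. Querying $a$ and then its answer gives the solution uniform on $\{c,d\}$. Querying $b$ and then its answer gives the solution uniform on $\{b,1\}$. A solution $\lambda$ below both would have $\lambda\{1\}=0$ and $\lambda\{b\}\ge1/2$, since all answers lie above $b$. But a probe which ends at $b$ must query $b$, and the first such query is answered by $1$ with probability $1/2$.
\end{proof}

\section{Concluding Remarks}

Chain kernels play for probabilistic dataflow the part which continuous functions play for deterministic dataflow. Nondeterminism in the style of \cite{Abr89} can be added at once. If node $j$ may be any member of a set of determinate processes, chosen before the run, then the possible outcomes are the laws $\lfp(\bigotimes_jK_j,g)$ as the $K_j$ range over the corresponding kernels.

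We have not answered Abramsky's general question of what a model of concurrency is, and three more specific questions remain. First, least solutions fail without bounded completeness, but independence of the scheduler may survive over all $\omega$-continuous cpo's. Our proof uses joins, and does not decide this. Second, the theory allows entanglement inside a node, but its channels are classical, and one would like a version with quantum channels. Third, continuous functions and coins do not generate all kernels. We do not know whether any finite set of further primitives does, or whether the number of input channels gives a strict hierarchy of determinate processes.

\end{document}
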